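\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{mathrsfs,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mi}{\mathscr{M}_{\mathrm{inv}}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\tr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}

\title[Equivariant embedding of proper $G$-spaces]{Equivariant embedding of proper $G$-spaces for general topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

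\begin{abstract}
Let a topological group $G$ act properly on a metrizable space $X$ with metrizable orbit space. If $G$ is locally separable or locally compact, or if $X$ is completely metrizable, we embed $X$ as a closed $G$-subset of a normed $G$-space which is proper away from the origin. A Banach $G$-space with the latter property can contain $X$ exactly when $G$ is Weil complete, and for locally compact $G$ a Hilbert space will do. For a certain group of weight $\aleph_1$ even the conclusion of Feragen's embedding theorem fails. For locally compact groups we also obtain an embedding theorem with no assumption on the orbit space.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a topological group, and let $\M$ consist of the metrizable $G$-spaces which are proper in the sense of Bourbaki and have a metrizable orbit space. Those which have an invariant metric form the class $\Mi$. We are concerned with equivariant forms of the Wojdys{\l}awski and Arens--Eells theorems for these spaces.

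For a Lie group $G$, A.~Feragen \cite{fe} embedded each $X\in\M$ as a closed $G$-subset of a convex $G$-set $C$ in a locally convex linear $G$-space, in such a way that some $G$-neighborhood of $X$ in $C$ lies in $\M$. This was carried over to locally compact groups and normed spaces in \cite{aar,an}. The strongest result known to us is due to N.~Antonyan, S.~Antonyan and E.~Mart\'{\i}n-Peinador \cite{aam}: for locally compact $G$, one can take for $C$ a convex equivariant absolute extensor ($G$-AE) in a Banach $G$-space $B$ with $B\setminus\{0\}\in\M$. They also prove a theorem of Arens--Eells type. Embeddings in Hilbert $G$-spaces go back to R.~Palais \cite{pa}, for Lie groups and separable spaces.

Our main result removes local compactness, and it is also stronger for locally compact groups.\\

{\bf Theorem~\ref{emb}} \emph{Let $G$ be a topological group and let $X\in\M$ be nonempty. Assume that $G$ is locally separable or locally compact, or that $X$ is completely metrizable, or that $(X\times X)/G$ is metrizable.
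\begin{itemize}
\item[i)] $X$ has a closed $G$-embedding in a normed $G$-space $E$ such that $E\setminus\{0\}$ belongs to $\M$ and contains the convex hull of $X$.
\item[ii)] If $G$ is Ra\u{\i}kov complete, $X$ has a closed $G$-embedding in a convex $G$-subset $C$ of a Banach $G$-space $B$, where $C\in\M$, $0\notin C$ and $C$ is a $G$-AE for $\Mi$.
\item[iii)] If $G$ is Weil complete, we can also arrange that $B\setminus\{0\}\in\M$.
\item[iv)] If $G$ is locally compact, we can take for $B$ a Hilbert sum of copies of $L^2(G)$, and for $E$ a linear subspace of $B$.
\end{itemize}}
\medskip

In particular i) and ii) hold for every Polish group and every $X\in\M$. The hypotheses are sharp in the following sense (Proposition~\ref{nec}). Metrizability of $(X\times X)/G$ is necessary for i), Weil completeness is necessary for iii), and for metrizable groups Ra\u{\i}kov completeness is necessary for ii). Moreover, Feragen's theorem does not extend to all groups: it fails for a completely metrizable group of weight $\aleph_1$ (Theorem~\ref{ex1}).

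One can also give up the assumption on the orbit space.\\

{\bf Theorem~\ref{emb2}} \emph{Let $X$ be a metrizable proper $G$-space. If $G$ is locally compact or $X/G$ is paracompact, then $X$ has a closed $G$-embedding in a locally convex linear $G$-space $L$ in which its convex hull is metrizable and proper. If $G$ is locally compact and $\sigma$-compact, $L$ can be chosen normable.}\\

The two alternative assumptions cannot both be omitted, even for $G=\Z^\N$ and separable $X$ (Theorem~\ref{ex2}). As an application we show that the $G$-ANRs and the $G$-ANEs of $\Mi$ coincide for every topological group. No slices are used.

\section{Preliminaries}

Groups and $G$-spaces are Hausdorff, metrics induce the given topology, and $G$-maps are continuous. Orbit projections, which are open maps, are denoted by $\pi$. The distance to the empty set is $\infty$. For subsets $U,V$ of a $G$-space we put
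$$
\tr UV=\{g\in G: gU\cap V\ne\emptyset\},\qquad V^*=\tr VV V .
$$
Thus $V^*$ is the union of the translates of $V$ which meet $V$.

A $G$-space $X$ is \emph{proper} if a net $(g_\alpha)$ in $G$ has a cluster point whenever $(x_\alpha)$ and $(g_\alpha x_\alpha)$ both converge in $X$ for some net $(x_\alpha)$. Then the isotropy groups $G_x$ are compact, $X/G$ is Hausdorff, and the maps $G\to Gx$ are open and perfect. For locally compact $G$ this is the notion used in \cite{fe}; see \cite[III.4]{bo} for these facts. For such $G$ it agrees with Palais properness when $X/G$ is regular \cite[Proposition~1.2.5]{pa}.

\begin{lem}\label{prop}
Let $X$ be a proper $G$-space and let $x\in X$.
\begin{itemize}
\item[i)] Let $A,A'\subset X$ be finite. If a net $(g_\alpha)$ is eventually in $\tr U{U'}$ for all neighborhoods $U$ of $A$ and $U'$ of $A'$, then it has a cluster point.
\item[ii)] Every open set $O\supset G_x$ contains $\tr VV$ for some neighborhood $V$ of $x$.
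\item[iii)] Every neighborhood of $x$ contains $V^*$ for some neighborhood $V$ of $x$.
\end{itemize}
\end{lem}

\begin{proof}
i) The triples $(\alpha,U,U')$ with $g_\alpha\in\tr U{U'}$ index a subnet. For each choose $z\in U$ with $g_\alpha z\in U'$. Along a further subnet, $z$ converges to a point of $A$ and $g_\alpha z$ to a point of $A'$.

ii) Otherwise we find $g_V\in\tr VV\setminus O$ for every $V$. This net has a cluster point, which fixes $x$ and lies outside $O$.

iii) As $G_x$ is compact, the given neighborhood contains $OV$ for some open $O\supset G_x$ and $V\ni x$. Shrink $V$ according to ii).
\end{proof}

\begin{lem}\label{iso}
A $G$-space $X$ with an invariant metric $d$ is proper provided that $(g_\alpha)$ has a cluster point whenever some $(g_\alpha x)$ converges. In that case $X\in\Mi$.
\end{lem}

\begin{proof}
If $x_\alpha\to x$ and $g_\alpha x_\alpha\to y$, then $g_\alpha x\to y$. So $X$ is proper. Its orbits are closed, and hence $\bar d(\pi x,\pi y)=\inf_g d(x,gy)$ is a metric on $X/G$.
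\end{proof}

An \emph{LCL $G$-space} is a locally convex space with a continuous linear action. In a \emph{normed} or \emph{Banach $G$-space} the norm is required to be invariant. An isometric action is continuous as soon as its orbit maps are, and it then extends continuously to the completion. A $G$-space $C$ is a \emph{$G$-AE for $\Mi$} if every $G$-map to $C$ from a closed, possibly empty, $G$-subset of a space $Z\in\Mi$ extends to a $G$-map on $Z$.

A net $(g_\alpha)$ is \emph{left Cauchy} if $g_\alpha^{-1}g_\beta\to1$. The group is \emph{Weil complete} if all such nets converge. It is \emph{Ra\u{\i}kov complete} if $(g_\alpha)$ converges whenever both $(g_\alpha)$ and $(g_\alpha^{-1})$ are left Cauchy. Locally compact groups are Weil complete, and a metrizable group is Ra\u{\i}kov complete exactly when it is completely metrizable.

\section{Existence of invariant metrics}

An open covering is \emph{invariant} if $G$ permutes its members. The union of the members of $\U$ containing $x$ is written $\St(x,\U)$.

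\begin{lem}\label{cover}
Let $V_i$ be open subsets of a $G$-space $X$, and let $(F_i)$ be a locally finite family of closed subsets of $X/G$ with $F_i\subset\pi V_i$. There is an invariant open covering $\W$ such that $\St(x,\W)\subset V_i^*$ whenever $x\in V_i$ and $\pi x\in F_i$.
\end{lem}

\begin{proof}
Let $\W$ consist of the open sets which, for each $i$, either miss $\pi^{-1}F_i$ or lie in a translate of $V_i$. We need only see that $\W$ covers $X$. Given $x$, the set $J=\{i:\pi x\in F_i\}$ is finite. For $i\in J$ choose $g_i$ with $x\in g_iV_i$. Then $\bigcap_{i\in J}g_iV_i\setminus\bigcup_{i\notin J}\pi^{-1}F_i$ is a member of $\W$ containing $x$.
\end{proof}

The next lemma is essentially due to I.~Ben Yaacov and J.~Melleray \cite{bm} and F.~Ancel \cite[Lemma~5.1]{anc}.

\begin{lem}\label{pseudo}
Let $X$ be proper with $X/G$ paracompact. For every invariant open covering $\U$ there is an invariant continuous pseudometric $\rho$ such that $\rho(x,y)<1$ implies $y\in\St(x,\U)$. The invariant continuous pseudometrics induce the topology of $X$.
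\end{lem}

\begin{proof}
Cover $X$ by open sets $V_i$ such that each $V_i^*$ lies in a member of $\U$, and choose a locally finite closed covering $(F_i)$ of $X/G$ with $F_i\subset\pi V_i$. Lemma~\ref{cover} gives an invariant open covering whose stars refine $\U$. By iteration we obtain invariant symmetric open neighborhoods $N_n$ of the diagonal with $N_1=\bigcup_{U\in\U}U\times U$ and $N_{n+1}\circ N_{n+1}\circ N_{n+1}\subset N_n$. The metrization lemma \cite[6.12]{ke} gives a pseudometric $\rho_0$ with $N_{n+1}\subset\{\rho_0<2^{-n-1}\}\subset N_n$. It is defined by chains in terms of the $N_n$ alone, and so is invariant. Take $\rho=4\rho_0$.

If $V$ is an open neighborhood of $x$, the translates of $V$ together with $X\setminus Gx$ form an invariant covering whose star at $x$ lies in $V^*$. So the last claim follows from Lemma~\ref{prop}~iii).
\end{proof}

It remains to reduce to countably many pseudometrics. For locally compact $G$ this was done in \cite{adn}, and for separable $X$ in \cite{bm}.

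\begin{thm}\label{metric}
A space $X\in\M$ has an invariant metric in each of the following cases:
\begin{itemize}
\item[a)] the orbits are locally separable;
\item[b)] $X$ is completely metrizable;
\item[c)] $(X\times X)/G$ is metrizable.
\end{itemize}
Case {\rm a)} applies whenever $G$ is locally separable or locally compact.
\end{thm}

\begin{proof}
The last sentence holds because the orbits are metrizable open images of $G$.

It suffices to find countably many invariant open coverings whose stars form a neighborhood base at one point, and hence at every point, of each orbit. Indeed, if $\rho_n$ are the corresponding pseudometrics, then $\sum2^{-n}\min(1,\rho_n)$ is an invariant metric.

In case c), fix a metric on $(X\times X)/G$, and let $\U_n$ consist of the open sets $U$ such that $\pi(U\times U)$ has diameter less than $1/n$. Let $V\ni x$ be open. Since $\pi(V\times V)$ is open, for large $n$ every $y\in\St(x,\U_n)$ satisfies $\pi(x,y)\in\pi(V\times V)$, and so $y\in V^*$. By Lemma~\ref{prop}~iii) we are done.

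In the other cases we construct a family $\V=\bigcup_{n\in\N}\V_n$ of open sets such that each indexed family $(\pi V)_{V\in\V_n}$ is locally finite, and $\V$ contains a neighborhood base at some point of each orbit. This is enough. Write $\pi V$ as a union of closed sets $F_{V,l}$, $l\in\N$, apply Lemma~\ref{cover} to $(V,F_{V,l})_{V\in\V_n}$ for each pair $(n,l)$, and use Lemma~\ref{prop}~iii).

a) Given $x$, choose a separable open neighborhood of $x$ in $Gx$. Its preimage $O$ under the perfect map $G\to Gx$ is open and Lindel\"of. Choose an open $V\ni x$ with $\tr VV\subset O$. For $z\in V$ we have $V\cap Gz\subset Oz$, and $Oz$ is Lindel\"of and metrizable. So $V$ meets every orbit in a separable set. Take a locally finite open covering $(Y_i)$ of $X/G$ with $Y_i\subset\pi V_i$ for such sets $V_i$. The open set $S=\bigcup(V_i\cap\pi^{-1}Y_i)$ meets every orbit in a nonempty separable set.

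Let $\mathscr A$ and $\B$ be $\sigma$-discrete bases of nonempty open sets for $S$ and $X/G$. Then
$$
\V=\{A\cap\pi^{-1}B: A\in\mathscr A,\ B\in\B,\ B\subset\pi A\}
$$
is a base of $S$. Each point lies in only countably many members of $\mathscr A$, so by separability each orbit meets only countably many. Therefore each $B$ occurs with only countably many $A$. Since $\pi(A\cap\pi^{-1}B)=B$, the family $(\pi V)_{V\in\V}$ is $\sigma$-discrete.

b) Fix a complete metric on $X$ and put $\V_0=\{X\}$. Suppose that $(\pi V)_{V\in\V_n}$ covers $X/G$. For each orbit $y$ choose an open set $V_y$ meeting it, of diameter at most $2^{-n}$, whose closure lies in a member of $\V_n$, called its parent. Choose a locally finite open covering $(Y_y)$ of $X/G$ with $Y_y\subset\pi V_y$. Let $\V_{n+1}$ consist of the sets $V_y\cap\pi^{-1}Y_y$, with the same parents.

The sets meeting a given orbit form a tree with finite nonempty levels, which has an infinite branch by K\"onig's lemma. As the orbit is closed and the metric complete, the branch is a neighborhood base at a point of the orbit.
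\end{proof}

\section{Extension of $G$-maps}

We need an equivariant Dugundji theorem for arbitrary groups; for locally compact groups see \cite{ab,an}. We approximate by discontinuous maps, as in the Douady--dal Soglio-H\'erault construction of sections of Banach bundles \cite[Appendix~C]{fd}.

\begin{thm}\label{dug}
Let $Z$ be a proper $G$-space with $Z/G$ paracompact, and let $A\subset Z$ be a closed $G$-subset. Let $K$ be a nonempty closed convex $G$-subset of a Banach $G$-space. Then every $G$-map $f\colon A\to K$ extends to a $G$-map $Z\to K$.
\end{thm}

\begin{proof}
For $0<r\le\infty$, an \emph{$r$-extension} is an equivariant, possibly discontinuous, extension $F\colon Z\to K$ of $f$ such that each $z$ has a neighborhood on which $\|F-F(z)\|\le r$. Let $I_w(v)=\int_{G_w}kv\,dk$ be the average over the compact group $G_w$. It is fixed by $G_w$, and lies in $K$ if $v$ does. Choosing $v\in K$ and a point $w$ in each orbit outside $A$, we get an $\infty$-extension by $F(gw)=gI_w(v)$.

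We claim that for every $r$-extension $F$ and $\varepsilon>0$ there is a $3\varepsilon$-extension $F'$ with $\|F'-F\|\le r$. Using Lemma~\ref{prop}~ii), choose for each $z$ an open neighborhood $V_z$ such that
\begin{itemize}
\item $\|F-F(z)\|\le r$ on $V_z$;
\item $\|f-F(z)\|\le\varepsilon$ on $V_z\cap A$, which we make empty if $z\notin A$;
\item $\|gF(z)-F(z)\|\le\varepsilon$ for $g\in\tr{V_z}{V_z}$.
\end{itemize}
Define an equivariant function $s_z\colon GV_z\to K$ as follows. On $A$ it equals $f$. In every other orbit choose $w\in V_z$ and put $s_z(gw)=gI_w(F(z))$. Since $I_w(F(w))=F(w)$, we have $\|s_z-F\|\le r$. If $gw\in V_z$, then $gG_w\subset\tr{V_z}{V_z}$, whence $\|s_z(gw)-F(z)\|\le\varepsilon$. So the image under $s_z$ of each translate of $V_z$ has diameter at most $2\varepsilon$.

Let $(\psi_z)$ be a locally finite partition of unity on $Z/G$ with $\supp\psi_z\subset\pi V_z$, and put $F'=\sum(\psi_z\circ\pi)s_z$. This is an equivariant extension of $f$ within $r$ of $F$. Near a point $x$, only the finitely many $z$ with $\pi x\in\supp\psi_z$ contribute, and for these $\|s_z-s_z(x)\|\le2\varepsilon$. Continuity of the $\psi_z$ gives $\|F'-F'(x)\|\le3\varepsilon$ near $x$, proving the claim.

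We thus obtain $2^{-n}$-extensions $F_n$ with $\|F_{n+1}-F_n\|\le2^{-n}$. Their uniform limit is a continuous equivariant extension.
\end{proof}

\section{Embedding theorems}

\begin{thm}\label{emb}
Let $G$ be a topological group and let $X\in\M$ be nonempty. Assume that $G$ is locally separable or locally compact, or that $X$ is completely metrizable, or that $(X\times X)/G$ is metrizable.
\begin{itemize}
\item[i)] $X$ has a closed $G$-embedding in a normed $G$-space $E$ such that $E\setminus\{0\}$ belongs to $\M$ and contains the convex hull of $X$.
\item[ii)] If $G$ is Ra\u{\i}kov complete, $X$ has a closed $G$-embedding in a convex $G$-subset $C$ of a Banach $G$-space $B$, where $C\in\M$, $0\notin C$ and $C$ is a $G$-AE for $\Mi$.
\item[iii)] If $G$ is Weil complete, we can also arrange that $B\setminus\{0\}\in\M$.
\item[iv)] If $G$ is locally compact, we can take for $B$ a Hilbert sum of copies of $L^2(G)$, and for $E$ a linear subspace of $B$.
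\end{itemize}
\end{thm}

\begin{thm}\label{emb2}
Let $X$ be a metrizable proper $G$-space. If $G$ is locally compact or $X/G$ is paracompact, then $X$ has a closed $G$-embedding in an LCL $G$-space $L$ in which its convex hull is metrizable and proper. If $G$ is locally compact and $\sigma$-compact, $L$ can be chosen normable.
\end{thm}

We use the construction of Arens and Eells \cite{ae}, without a base point. Let $\mathscr D$ be an upward directed family of pseudometrics inducing the topology of $X$. Let $L(X,\mathscr D)$ be the space of finitely supported real measures $m=\sum a_j\delta_{x_j}$ on $X$, with the seminorms
$$
\|m\|_\rho=\sup\{|m(f)|: |f|\le1,\ f\text{ is $1$-Lipschitz for }\rho\},\qquad\rho\in\mathscr D .
$$
A bounded $\rho$-Lipschitz function $f$ defines a continuous functional $m\mapsto m(f)$. This applies to the \emph{bump functions} $\max(0,1-\rho(\cdot,x)/r)$ at $x$, which can be made to vanish off any given neighborhood of $x$. In particular $L(X,\mathscr D)$ is Hausdorff. The group acts linearly by $g\delta_x=\delta_{gx}$. Let $P$ be the convex hull of the $\delta_x$.

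\begin{lem}\label{free}
Let $X$ be a proper $G$-space and $L=L(X,\mathscr D)$.
\begin{itemize}
\item[i)] The map $x\mapsto\delta_x$ is a closed embedding in $L$.
\item[ii)] If $X$ is metrizable, so is $P$.
\item[iii)] If the action on $L$ is continuous, then $P$ is proper.
\item[iv)] If all $\rho\in\mathscr D$ are invariant, the action is continuous and $L\setminus\{0\}$ is proper.
\end{itemize}
\end{lem}

\begin{proof}
i) The map is continuous since $\|\delta_x-\delta_y\|_\rho\le\rho(x,y)$. Suppose $\delta_{y_\alpha}\to m$. Then $m(1)=1$, so we can pick $x\in\supp m$. Every sufficiently narrow bump function $b$ at $x$ has $m(b)\neq0$, so eventually $b(y_\alpha)\ne0$. Hence $y_\alpha\to x$ and $m=\delta_x$.

ii) Let $\mu=\sum a_j\delta_{x_j}\in P$ with distinct $x_j$. A net $(\mu_\alpha)$ in $P$ tends to $\mu$ if and only if
\begin{equation}\label{conv}
\liminf\mu_\alpha(U)\ge a_j\quad\text{for every $j$ and every neighborhood $U$ of $x_j$.}
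\end{equation}
Bump functions show that this is necessary. Conversely, choose disjoint neighborhoods $U_j$ of the $x_j$ of $\rho$-diameter at most $\varepsilon$. As the total masses are $1$, \eqref{conv} gives $\mu_\alpha(U_j)\to a_j$, and so $\limsup\|\mu_\alpha-\mu\|_\rho\le\varepsilon$. Thus the topology of $P$ does not depend on $\mathscr D$, and we may compute it from a single metric.

iii) Let $\mu_\alpha\to\mu$ and $g_\alpha\mu_\alpha\to\mu'$ in $P$, and let $U,U'$ be neighborhoods of $\supp\mu$ and $\supp\mu'$. By \eqref{conv}, eventually both $U$ and $g_\alpha^{-1}U'$ have $\mu_\alpha$-measure greater than $1/2$. Then $g_\alpha\in\tr U{U'}$, and Lemma~\ref{prop}~i) applies.

iv) The seminorms are invariant and the orbit maps continuous, so the action is continuous. If $m_\alpha\to m\ne0$ and $g_\alpha m_\alpha\to m'$, then $g_\alpha m\to m'$. Fix $x\in\supp m$ and a neighborhood $U'$ of $\supp m'$. Choose $\rho$ and $r$ so that the $r$-ball about $x$ contains no other point of $\supp m$, and the $r$-balls about the points of $\supp m'$ lie in $U'$. Let $b$ be the corresponding bump function at $x$. The functions $b\circ g_\alpha^{-1}$ are uniformly bounded and uniformly $\rho$-Lipschitz, and $(g_\alpha m)(b\circ g_\alpha^{-1})=m(b)\ne0$. So eventually $m'(b\circ g_\alpha^{-1})\ne0$, which forces $g_\alpha x\in U'$. Again Lemma~\ref{prop}~i) applies.
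\end{proof}

\begin{proof}[Proof of Theorem~\ref{emb2}]
If $X/G$ is paracompact, let $\mathscr D$ consist of all invariant continuous pseudometrics, and use Lemmas~\ref{pseudo} and~\ref{free}.

If $G$ is locally compact, let $\mathscr D$ consist of all continuous pseudometrics. For compact nonempty $K\subset G$ and $\rho\in\mathscr D$, the pseudometric $\rho_K(x,y)=\max_{g\in K}\rho(gx,gy)$ is in $\mathscr D$, and $\|gm\|_\rho\le\|m\|_{\rho_K}$ for $g\in K$. So the action is locally equicontinuous with continuous orbit maps. It is therefore continuous, and Lemma~\ref{free} applies.

If $G$ is also $\sigma$-compact, cover it by increasing compact neighborhoods $A_n$ of $1$, $n\ge1$, and put $K_n=A_n^n$, so that $K_nK_l\subset K_{n+l}$. For a bounded metric $d$ on $X$, the metric $d'=\sum2^{-n}d_{K_n}$ satisfies $d'(gx,gy)\le2^ld'(x,y)$ for $g\in K_l$. The same argument now applies to $\mathscr D=\{d'\}$.
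\end{proof}

\begin{proof}[Proof of Theorem~\ref{emb} i)]
By Theorem~\ref{metric}, $X$ has an invariant metric $d$. Take $E=L(X,\{d\})$ and apply Lemmas~\ref{free} and~\ref{iso}.
\end{proof}

For a metric space $(Z,d)$, let $B(Z)$ be the completion of $L(Z,\{d\})$. We identify $z$ with $\delta_z$. Note that $B(Z)$ does not change when $Z$ is completed. Properness can be lost under completion, and the next notion keeps track of this.

\begin{defn}[Tight point]
A point $z$ of a $G$-space with an invariant metric is \emph{tight} if every universal net $(g_\alpha)$ for which $(g_\alpha z)$ is Cauchy is left Cauchy.
\end{defn}

Translates of tight points are tight. The net $(g_\alpha z)$ is Cauchy exactly when $g_\alpha^{-1}g_\beta z\to z$. Hence $z$ is tight if some $G$-map defined on $Gz$ takes it to a tight point.

\begin{lem}\label{tight}
Let $Z$ be a $G$-space with an invariant metric. If $Z$ is proper, all its points are tight. The converse holds if $G$ is Ra\u{\i}kov complete.
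\end{lem}

\begin{proof}
Let $Z$ be proper, and let $(g_\alpha)$ be universal with $(g_\alpha z)$ Cauchy. Given an open $O\ni1$, cover $G_z$ by finitely many sets $k_jO$. By Lemma~\ref{prop}~ii) there is $\alpha$ such that $g_\alpha^{-1}g_\beta\in\bigcup k_jO$ for all large $\beta$. Being universal, the net is eventually in a single set $g_\alpha k_jO$. So it is left Cauchy.

Conversely, if $g_\alpha z\to z'$, then $g_\alpha^{-1}z'\to z$. Along a universal subnet both $(g_\alpha)$ and $(g_\alpha^{-1})$ are left Cauchy, so this subnet converges. Apply Lemma~\ref{iso}.
\end{proof}

\begin{lem}\label{term}
There is a $G$-space $T$ with an invariant metric, all of whose points are tight, which receives a $G$-map from every $Z\in\Mi$.
\end{lem}

\begin{proof}
Let $G$ act on $\ell^\infty(G\times\N)$ by $(gu)(h,k)=u(g^{-1}h,k)$. The vectors with continuous orbit map form a Banach $G$-space. Let $T$ be its set of tight points.

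Let $d$ be an invariant metric on $Z$, and $Y=Z/G$. For each $n\ge1$ take a $\sigma$-disjoint open refinement of the covering of $Y$ by the images of the $1/n$-balls. This gives disjoint open families $\B_k$ and radii $r_k\le1$, $k\in\N$, with two properties. Each $W\in\B_k$ lies in the image of the $r_k$-ball about some point $z_{k,W}$, and each point of $Y$ is covered by families $\B_k$ with arbitrarily small $r_k$. The functions
$$
\varphi_k(z)=\sup_{W\in\B_k}\min\bigl\{\bar d(\pi z,Y\setminus W),\ \max(0,r_k-d(z,z_{k,W}))\bigr\}
$$
are $1$-Lipschitz with values in $[0,1]$. So $\Phi(z)(g,k)=\varphi_k(g^{-1}z)$ defines an equivariant $1$-Lipschitz map $\Phi\colon Z\to\ell^\infty(G\times\N)$.

If $\pi z\in W\in\B_k$, there is $g$ with $\Phi(z)(g,k)>0$. If $z'\in Gz$ also satisfies $\Phi(z')(g,k)>0$, then $g^{-1}z$ and $g^{-1}z'$ are both within $r_k$ of $z_{k,W}$, so $d(z,z')<2r_k$. Thus $\Phi$ embeds each orbit, and $\Phi(Z)\subset T$ by Lemma~\ref{tight}.
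\end{proof}

Call $z\in Z$ a \emph{support point} of $m\in B(Z)$ if for every $r>0$ there is a bounded Lipschitz function $f$, vanishing off the $r$-ball about $z$, with $m(f)\ne0$. Part i) below is known from the theory of Lipschitz-free spaces \cite{ap}.

\begin{lem}\label{supp}
{\rm i)} If $Z$ is complete, every nonzero $m\in B(Z)$ has a support point.

{\rm ii)} If $Z$ is a $G$-space with an invariant metric and $m\in B(Z)$ has a tight support point $z$, then $m$ is tight.
\end{lem}

\begin{proof}
i) Let $f$ be bounded and Lipschitz with $m(f)\ne0$, and let $r>0$. For finite $F\subset Z$ put $h_F=\max(0,1-d(\cdot,F)/r)$. The function $f(1-h_F)$ vanishes on $F$, and its supremum and Lipschitz constant are bounded independently of $F$. So $m(fh_F)\ne0$ if $F$ is the support of a good enough approximation to $m$. Adding the points of $F$ one at a time writes $h_F$ as a telescoping sum of bounded Lipschitz functions, each vanishing off an $r$-ball. One of these, say $h$, has $m(fh)\ne0$.

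By repetition we get functions $f_n$ with $m(f_n)\ne0$ whose closed supports decrease and have diameters tending to $0$. Their common point is a support point.

ii) Let $(g_\alpha)$ be universal with $(g_\alpha m)$ Cauchy, say $g_\alpha m\to m'$. Given $r$, take $f$ as in the definition of a support point. Then $(g_\alpha m)(f\circ g_\alpha^{-1})=m(f)\ne0$. If $m''$ is finitely supported and close enough to $m'$, then eventually $m''(f\circ g_\alpha^{-1})\ne0$, so $g_\alpha z$ is within $r$ of $\supp m''$. By universality, $g_\alpha z$ is eventually in a single $r$-ball. Hence $(g_\alpha z)$ is Cauchy, and $(g_\alpha)$ is left Cauchy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{emb} ii) and iii)]
Let $G$ be Ra\u{\i}kov complete, and let $d$ be any invariant metric on the topological sum $X'=X\sqcup T$. By Lemma~\ref{tight}, all points of $X'$ are tight and $X'\in\Mi$. Let $K$ be the closed convex hull of $X'$ in $B=B(X')$, and put
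$$
C=\{a\delta_z+(1-a)m: z\in X',\ m\in K,\ 0<a\le1\}\subset K .
$$
We have $tC+(1-t)K\subset C$ for $0<t\le1$, so $C$ is a convex $G$-set. Each $m\in K$ satisfies $m(1)=1$, and $m(f)\ge0$ for $f\ge0$. Hence $0\notin C$, and $z$ is a support point of $a\delta_z+(1-a)m$. By Lemmas~\ref{supp}~ii) and~\ref{tight}, $C\in\Mi$. If a sequence in $X$ converges to a point of $C$ with support point $z$, then it converges to $z$. As $X$ is closed in $X'$, it is closed in $C$.

Let $A$ be a closed $G$-subset of $Z\in\Mi$, and let $f\colon A\to C$ be a $G$-map. Extend it to $F\colon Z\to K$ by Theorem~\ref{dug}, and take a $G$-map $\Phi\colon Z\to T\subset C$. Let $t$ be the distance to $A$ in an invariant metric, truncated at $1$. Then $(1-t)F+t\Phi$ is a $G$-map $Z\to C$ extending $f$. This proves ii).

Now let $G$ be Weil complete, and fix $x\in X$. The orbit $Gx$ is complete because $x$ is tight. By Lemma~\ref{supp}, all points of the closed convex hull $K_0$ of $Gx$ in $B(Gx)$ are tight. Theorem~\ref{dug} provides a $G$-map $u\colon X'\to K_0$. Replace $d$ by the invariant metric $d(z,z')+\|u(z)-u(z')\|$. Then $u$ extends to a $G$-map from the completion of $X'$ to $K_0$, so every point of this completion is tight. By Lemma~\ref{supp}, so is every nonzero vector of $B(X')$. Lemma~\ref{tight} now gives iii).
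\end{proof}

\begin{proof}[Proof of Theorem~\ref{emb} iv)]
Let $d$ be an invariant metric on $X$. For each $n\ge1$ cover $X$ by open sets $V_i$, $i\in I_n$, of diameter less than $1/n$ and with $\tr{V_i}{V_i}$ relatively compact. Take a locally finite partition of unity $(\psi_i)_{i\in I_n}$ on $X/G$ with $\supp\psi_i\subset\pi V_i$. Define equivariant maps $u_i$ from $X$ to the real left regular representation $L^2(G)$ by
$$
u_i(x)(g)=\psi_i(\pi x)\min\{1,d(g^{-1}x,X\setminus V_i)\}.
$$
For all $x\in hV_i$ this function vanishes off the relatively compact set $h\tr{V_i}{V_i}$, and it is jointly continuous in $(x,g)$. Near a point outside $GV_i$ the map $u_i$ is zero. So $u_i$ is continuous.

Put $H_n=\ell^2(I_n,L^2(G))$, and let $B$ be the Hilbert sum of the $H_n$. The $G$-map $(u_i)_{i\in I_n}\colon X\to H_n$ is nowhere zero. Rescale it to a $G$-map $e_n$ of constant norm $2^{-n/2}$. Then $e=(e_n)$ is a $G$-map into the nonnegative unit vectors of $B$.

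If the inner product $(e_n(x)\mid e_n(y))$ is nonzero, then $x$ and $y$ lie in a common translate of some $V_i$ with $i\in I_n$. So the functional $\lambda_{n,x}=(\,\cdot\mid e_n(x))$ is nonzero at $e(x)$ and vanishes at $e(y)$ when $d(x,y)\ge1/n$. Suppose that $e(y_k)\to v=\sum a_je(x_j)$, a finite sum with distinct $x_j$. As $\|v\|=1$, we may assume $a_1\ne0$. Then $\lambda_{n,x_1}(v)\ne0$ for all large $n$, so $y_k\to x_1$. Thus $e$ is a closed embedding into the linear span $E$ of $e(X)$.

The matrix coefficients of $B$ vanish at infinity, as one sees by approximating with compactly supported vectors. If $g_\alpha v\to w\ne0$, then $(g_\alpha v\mid w)\to\|w\|^2$, so $g_\alpha$ is eventually in a compact set. By Lemma~\ref{iso}, $B\setminus\{0\}$ and its $G$-subsets are in $\Mi$.

The set $C=e(X)\cup\{v\ge0:0<\|v\|<1\}$ is convex, because the norm is strictly convex and sums of nonzero nonnegative vectors are nonzero. It meets the unit sphere in $e(X)$, which is therefore closed in $C$.

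Finally let $A$ be a closed $G$-subset of $Z\in\Mi$, and let $f\colon A\to C$ be a $G$-map. Extend it to $F\colon Z\to\{v\ge0:\|v\|\le1\}$ by Theorem~\ref{dug}. Compose the map $e$ constructed for $Z$ with the $1$-Lipschitz map $(v_i)\mapsto(\sum v_i^2)^{1/2}$. This gives a $G$-map $w$ from $Z$ to the nonnegative unit vectors of one summand $L^2(G)$ of $B$. With $t$ as before, $(1-t)F+\frac t2w$ extends $f$ and takes its values in $C$.
\end{proof}

\section{Necessity of the hypotheses}

\begin{prop}\label{nec}
Let $X\in\M$ be nonempty. The conclusion of Theorem~\ref{emb}~{\rm i)} implies that $(X\times X)/G$ is metrizable. That of {\rm iii)} implies that $G$ is Weil complete. If $G$ is metrizable, that of {\rm ii)} implies that $G$ is Ra\u{\i}kov complete.
\end{prop}

\begin{proof}
In the first case $X\times X$ is proper and has an invariant metric, so Lemma~\ref{iso} applies. In the second, let $(g_\alpha)$ be left Cauchy and $v\in B\setminus\{0\}$. Then $(g_\alpha v)$ converges in $B\setminus\{0\}$, so $(g_\alpha)$ has a cluster point and converges.

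For the last claim, let $C\in\Mi$ be a $G$-AE, with completion $\hat C$ in an invariant metric. Suppose that the Ra\u{\i}kov completion $\hat G$, a metrizable group, contains some $\gamma\notin G$. Take a strong limit cardinal $\kappa>|\hat C|$ of countable cofinality, regarded as a discrete space. Then $Y=\kappa^\N$ has density $\kappa$ and cardinality $2^\kappa$. There are at most $2^\kappa$ continuous maps $s\colon Y\to\hat C$, so some $Y_0\subset Y$ is not of the form $s^{-1}(C)$. The dense $G$-subspace
$$
Z=(Y_0\times G)\cup((Y\setminus Y_0)\times G\gamma)\subset Y\times\hat G
$$
has an invariant metric and is in $\Mi$ by Lemma~\ref{iso}. So there is a $G$-map $F\colon Z\to C$.

Given $y\in Y$ and $\varepsilon>0$, there are open sets $N\ni y$ and $O\ne\emptyset$ such that $F(Z\cap(N\times O))$ has diameter less than $\varepsilon$. Translating by an element of $G\cap O^{-1}$, we may assume $1\in O$. So $s(y)=\lim_{z\to(y,1)}F(z)$ exists in $\hat C$ and is continuous in $y$. For $y\in Y_0$ it equals $F(y,1)\in C$. For $y\notin Y_0$ choose $g_n\in G$ tending to $\gamma^{-1}$. Then $g_nF(y,\gamma)\to s(y)$, and properness of $C$ gives $s(y)\notin C$. Thus $Y_0=s^{-1}(C)$, a contradiction.
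\end{proof}

\begin{thm}\label{ex1}
There are a completely metrizable group $G$ of weight $\aleph_1$ and a free $G$-space $X\in\M$ with the following property. Whenever $X$ is $G$-embedded in a convex $G$-subset $C$ of an LCL $G$-space, no $G$-neighborhood of $X$ in $C$ has a metrizable orbit space.
\end{thm}

\begin{proof}
Let $Y\subset\{0,1\}^\N$ have cardinality $\aleph_1$, and let $n(y,z)$ be the first coordinate at which distinct $y,z\in Y$ differ. Let $D$ be the discrete vector space over $\Z/2$ with basis $b_{y,n}$, where $y\in Y$ and $n\in\N$. Put $S=Y\times D\times(\N\cup\{\infty\})$, with projection $p\colon S\to Y$. We call the last coordinate the \emph{level}. Through $s=(y,d,n)$ we draw a section $\sigma_s$ of $p$, setting $\sigma_s(y)=s$ and, for $z\ne y$,
$$
\sigma_s(z)=\begin{cases}(z,d,n)&\text{if }n<\infty,\\ (z,\,d+b_{y,n(y,z)},\,n(y,z))&\text{if }n=\infty.\end{cases}
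$$
Any two of these sections agree on an open set. So $S$ has a topology making all $\sigma_s$ open embeddings. Then $p$ is a local homeomorphism, and $D$ acts by homeomorphisms through translation of the middle coordinate.

\emph{The space $S$ is metrizable.} For $d\in D$ choose an integer $h(d)\ge0$ exceeding the second indices of all basis vectors in $d$. Let $R_{y,d}$ be the image under $\sigma_{(y,d,\infty)}$ of the set of $z$ which agree with $y$ below $h(d)$. If $R_{y,d}$ meets a sheet $Y\times\{d'\}\times\{n\}$ with $n<\infty$, it does so in a clopen subset, and $d'=d+b_{y,n}$ with $n\ge h(d)$. Then $b_{y,n}$ is the only basis vector in $d'$ with second index $n$, so the sheet determines $(y,d)$. Hence $S$ is the topological sum of the $R_{y,d}$ and the remaining parts of the sheets, and each of these is homeomorphic to a subspace of $Y$.

Let $G$ be the group of $D$-equivariant permutations of the discrete set $D\times\N$. Let $X$ be the set of all $D$-equivariant bijections $x\colon D\times\N\to p^{-1}(y)$, $y\in Y$, and write $q(x)=y$. Both get the topology of pointwise convergence, which is determined by the values at the points $(0,i)$. Thus $X\subset S^\N$ is metrizable, and $G\cong D^\N\rtimes\mathrm{Sym}(\N)$ is completely metrizable of weight $\aleph_1$. The action $gx=x\circ g^{-1}$ is continuous and free, and its orbits are the fibers of $q$.

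\emph{The space $X$ is in $\M$.} A point $x_0$ has the basic neighborhoods
\begin{equation}\label{basic}
W=\{x: x(0,i)\in\sigma_{x_0(0,i)}(N)\text{ for }i\le n\},
\end{equation}
where $N\ni q(x_0)$ is open. For small $N$ and $z\in N$, the points $\sigma_{x_0(0,i)}(z)$, $i\le n$, have distinct levels, so $q(W)=N$. Thus $q$ is open and $X/G=Y$.

Suppose $x_\alpha\to x$ and $g_\alpha x_\alpha\to x'$. Then $q(x)=q(x')$, so $x'=gx$ for some $g$. For $\xi\in D\times\N$, the points $x_\alpha(\xi)$ and $x_\alpha(g_\alpha^{-1}g\xi)$ lie in one fiber of $p$, and both tend to $x(\xi)$. As $p$ is locally injective, eventually $g_\alpha\xi=g\xi$. So $g_\alpha\to g$, and $X$ is proper.

\emph{The obstruction.} Fix $d_0\ne0$ in $D$. Let $\tau\colon S\to S$ add $d_0$ at level $\infty$ and fix all other points. The function $x\mapsto\tau\circ x$ is equivariant, and $\tau\circ x=g_xx$ for the involution $g_x=x^{-1}\circ\tau\circ x\in G$.

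Let $\Omega$ be an invariant neighborhood of the diagonal in $X\times X$. Call $y\in Y$ \emph{bad} if $(x,\tau\circ x)\notin\Omega$ for some, and hence every, $x\in q^{-1}(y)$. Given $x_0$, choose $W$ as in \eqref{basic} with $W\times W\subset\Omega$. If $x\in W$ and $q(x)\ne q(x_0)$, the points $x(0,i)$, $i\le n$, have finite level, so $\tau\circ x\in W$. Thus $q(W)$ contains at most one bad point. Since $Y$ is Lindel\"of, only countably many points are bad.

Suppose now that $X$ has a $G$-neighborhood $V$ in $C$, which we may take open, with a metric $\rho$ on $V/G$. The sets
$$
\Omega_k=\bigl\{(x,x'):\tfrac12(x+x')\in V,\ \rho\bigl(\pi(\tfrac12(x+x')),\pi x\bigr)<1/k\bigr\}
$$
are invariant neighborhoods of the diagonal. As $Y$ is uncountable, some pair $(x,g_xx)$ lies in all of them. Then $\frac12(x+g_xx)$ belongs to the free orbit $Gx$ and is fixed by $g_x\ne1$, which is absurd.
\end{proof}

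The next example joins infinitely many pieces at one orbit, each piece using its own factor of a product group. This idea comes from M.~Megrelishvili's fan \cite[Theorem~3.4]{me}. The levels of each piece are arranged as in Roy's lattice space.

\begin{thm}\label{ex2}
For $G=\Z^\N$ there is a separable metrizable free proper $G$-space which has no $G$-embedding in any LCL $G$-space.
\end{thm}

\begin{proof}
Choose disjoint countable dense sets $Q_t\subset\R$ for $t=0,\frac12,1,\frac32,\dots$, and let $R$ be their union. For $k\in\N$ put $S_k=Q_{k-1/2}\cup Q_k\cup Q_{k+1/2}$, where $Q_{-1/2}=\emptyset$. Make the points of each $Q_{k+1/2}$ isolated, and give a point of $Q_k$ its Euclidean neighborhoods in $S_k$. Then $R$ is Hausdorff and second countable, and each $S_k$ is open and regular. For $m\in\Z$ the set $R_m=\bigcup_{t<m}Q_t$ is open, and $\overline{R}_m\subset R_{m+1}$.

If a continuous $f\colon R\to\R$ is less than $c$ at a point of $Q_k$, then $f<c$ on $I\cap Q_{k+1/2}$ for some open interval $I$, and so $f\le c$ on $I\cap Q_{k+1}$. Consequently
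\begin{equation}\label{inf}
\inf f(Q_n)\le\inf f(Q_0)\quad\text{for all }n\in\N .
\end{equation}

Let $\varepsilon_n\in G$ be the unit vectors, and let $K_j=\{g:g_i=0\text{ for }i<j\}$. Fix an injection $\nu\colon R\to\Z$, and let $\nu_k\colon S_k\to\Z$ equal $\nu$ on $Q_{k+1/2}$ and $0$ elsewhere. As a set, $X=G\times(\{*\}\cup(\N\times R))$, with $G$ acting on the first factor. We declare the maps
$$
c_{n,k}\colon G\times S_k\to X,\qquad (g,q)\mapsto(g+\nu_k(q)\varepsilon_n,n,q)
$$
to be open embeddings. They are compatible, since they overlap only over isolated points of $R$. The point $(g,*)$ gets the basic neighborhoods
$$
N_j(g)=(g+K_j)\times W_j,\qquad W_j=\{*\}\cup\{(n,q):q\in R_{n-j}\}.
$$
These are open in every chart, since $R_{n-j}\ne\emptyset$ implies $\varepsilon_n\in K_j$.

The action is continuous and free, $X$ is Hausdorff and second countable, and $X/G$ is Hausdorff. If $(x_\alpha)$ and $(g_\alpha x_\alpha)$ converge, their limits therefore lie in one orbit. Reading off the $G$-coordinates in a chart, or in the sets $N_j$, shows that $(g_\alpha)$ converges. So $X$ is proper.

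The closure of $N_{j+1}(g)$ lies in $N_j(g)$. The open regular subspace $A=c_{n,k}((g+K_{n+1})\times S_k)$ is also closed. Indeed, it is closed in its own chart, it misses all $N_n(g')$, and the only other charts it meets are $c_{n,k\pm1}$. By injectivity of $\nu$, its intersection with $c_{n,k\pm1}((g'+K_{n+1})\times S_{k\pm1})$ is empty or is the part of that set over a single point $q$. Hence $X$ is regular, and so metrizable.

Suppose that $X$ is a $G$-subspace of an LCL $G$-space, and let $x=(0,*)$. Choose an absolutely convex neighborhood $U$ of the origin with $X\cap(x+U)\subset G\times W_0$. By continuity of the action, $\bigcap_{g\in K_j}gU$ is a neighborhood of the origin for some $j$. Its Minkowski functional $\|\cdot\|$ is a $K_j$-invariant continuous seminorm. So $f(z)=\inf_{g\in K_j}\|gz-x\|$ is continuous and $K_j$-invariant, with $f(x)=0$ and $f\ge1$ on $X\setminus(G\times W_0)$.

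For $n\ge j$ the function $f_n(q)=f(0,n,q)$ agrees on $S_k$ with $f(c_{n,k}(0,q))$, so it is continuous on $R$. Since $f_n\ge1$ on $Q_n$, \eqref{inf} gives $f_n\ge1$ on $Q_0$. But for $q\in Q_0$ we have $(0,n,q)\to x$ as $n\to\infty$, contradicting $f(x)=0$.
\end{proof}

\section{Application to $G$-ANRs and $G$-ANEs}

A space $X\in\Mi$ is a \emph{$G$-ANR for $\Mi$} if it is a $G$-retract of a $G$-neighborhood in every member of $\Mi$ containing it as a closed $G$-subset. It is a \emph{$G$-ANE for $\Mi$} if $G$-maps to $X$ from closed $G$-subsets of members of $\Mi$ extend over $G$-neighborhoods. The two notions were shown to agree for Lie groups in \cite{fe} and for locally compact groups in \cite{an}. Combining Theorem~\ref{dug} with the classical adjunction argument, we get the general case.

\begin{cor}
For every topological group $G$, a space $X\in\Mi$ is a $G$-ANR for $\Mi$ if and only if it is a $G$-ANE for $\Mi$.
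\end{cor}

\begin{proof}
Extending the identity shows that a $G$-ANE is a $G$-ANR. Conversely, let $X$ be a $G$-ANR, let $A\ne\emptyset$ be a closed $G$-subset of $Z\in\Mi$, and let $f\colon A\to X$ be a $G$-map. Extend it to $F\colon Z\to B(X)$ by Theorem~\ref{dug}. Collapse $A$ to a point $*$, and topologize $Z/A$ by the metric $\min\{d(z,z'),d(z,A)+d(z',A)\}$, where $d$ is an invariant metric on $Z$. Define a $G$-map $j\colon Z\to B(X)\times Z/A$ by $j(z)=(F(z),[z])$, and put $W=(X\times\{*\})\cup j(Z)$.

The space $W$ has an invariant metric. The distance of the second coordinate to $*$ is an invariant continuous function whose zero set is $X$, and $W\setminus X$ is $G$-homeomorphic to $Z\setminus A$. So if $g_\alpha w\to w'$, then $w$ and $w'$ both lie in $X$ or both lie in $W\setminus X$. These two spaces are proper, so $W\in\Mi$ by Lemma~\ref{iso}. Hence there is a $G$-retraction $r\colon U\to X$ of a $G$-neighborhood of $X$ in $W$, and $r\circ j$ extends $f$ over $j^{-1}(U)$.
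\end{proof}

\end{document}
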